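\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\fin}{fin}

\begin{document}

\title[Products of two ladders]{Products of two ladder representations, by counting colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gurevich's rule for the composition factors of a product of two ladder representations of $p$-adic $GL_n$. It uses the classification by multisegments, the Geometric Lemma and the Jacquet module of a single ladder. Quantum groups and Kazhdan--Lusztig polynomials do not enter.

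We study together all pairs of ladders with given begin and end points. The rule follows because any two words that occur in the characters of these products occur in equally many of them. The same count gives multiplicity one and Lapid's Catalan conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field. Parabolic induction turns the sum of the Grothendieck groups of the groups $GL_n(F)$ into a commutative ring, with a basis of irreducible representations. The structure constants can be written in terms of Kazhdan--Lusztig polynomials, but few combinatorial rules for them are known.

One such rule describes the product of two ladder representations. Gurevich proposed it in \cite[Conjecture 7.1]{Gu1}, extending a conjecture of Lapid, and proved it in \cite[Theorem 4.1]{Gu2}. That proof first reduces the problem to a special family of pairs. It then lifts the product to Lusztig's dual canonical basis, computes degrees in a quantum shuffle algebra, and isolates a factor of maximal degree. Finally, the Robinson--Schensted correspondence shows that every candidate is such a factor for some pair. We know of no other proof in the literature.

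Here we prove the rule by an elementary count. Repeated end points and empty segments need no separate treatment, and no result of \cite{Gu1} or \cite{Gu2} is assumed.

\subsection{Main result and an example}
Let $\pi_1=L(\gm_1)$ and $\pi_2=L(\gm_2)$ be ladder representations on one supercuspidal line. List the begin points of the segments of $\gm_1+\gm_2$ as $\lambda_1\le\dots\le\lambda_n$, and their end points as $\mu_1\le\dots\le\mu_n$. A permutation $x\in S_n$ with $\lambda_i\le\mu_{x(i)}+1$ for all $i$ defines a multisegment
\[
\gm^x=\sum_{i=1}^n[\lambda_i,\mu_{x(i)}].
\]
The indicator $\sigma_\otimes$ of an irreducible $\sigma$ is a representation of a Levi subgroup, obtained by grouping the segments of $\sigma$ according to their begin points.

\begin{theorem}[Theorem \ref{thm-main}]
An irreducible representation $\sigma$ is a subquotient of $\pi_1\times\pi_2$ if and only if both of the following hold.
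\begin{enumerate}
\item $\sigma=L(\gm^x)$, where $x$ is the longest permutation that defines $\gm^x$, and $x$ avoids the pattern $321$.
\item $\sigma_\otimes$ is a subquotient of a Jacquet module of $\pi_1\times\pi_2$.
\end{enumerate}
\end{theorem}

For instance, take $\gm_1=[0,0]+[1,2]$ and $\gm_2=[1,1]$. The candidates are
\[
\gn_1=[0,0]+[1,1]+[1,2],\quad \gn_2=[0,1]+[1,0]+[1,2],\quad \gn_3=[0,2]+[1,0]+[1,1],
\]
where $[1,0]$ is an empty segment. All three satisfy (2). Their longest permutations are $132$, $231$ and $321$, so the factors of the product are $L(\gn_1)$ and $L(\gn_2)$.

\subsection{The method}
We fix $\lambda$ and $\mu$ and let the pair of ladders vary. Such a pair will be called a \emph{splitting}. The constituents of a minimal Jacquet module are words in the alphabet $\mathbb Z$, and the indicator of $\sigma$ contains a particular word $\epsilon(\sigma)$. Let $X(\sigma)$ be the set of splittings whose product contains that word.

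The key fact is that \emph{all non-empty sets $X(\sigma)$ have the same size}. In the example there are six splittings, or three up to the order of the factors, and each word occurs in two of the three products:
\[
\begin{array}{l|ccc}
 & \epsilon(\gn_1)=0121 & \epsilon(\gn_2)=1021 & \epsilon(\gn_3)=2101\\ \hline
L([0,1]+[1,2])\times L([1,0]) & & \bullet & \\
L([0,0]+[1,2])\times L([1,1]) & \bullet & \bullet & \bullet\\
L([0,0]+[1,1])\times L([1,2]) & \bullet & & \bullet
\end{array}
\]

Suppose that $\sigma$ satisfies (1) and (2) but is not a factor. Its word then lies in some other factor $\tau$, and an induction gives $X(\tau)\subseteq X(\sigma)$. The two sets have the same size, so they are equal. But a representation that satisfies (1) is determined by its set $X$.

\subsection{Relation to earlier work}
Indicator representations come from \cite{Gu1}, as do the necessity of (1) and (2) and multiplicity one. Our proof that (1) is necessary adapts the width argument given there. The plan of showing that an indicator cannot lie in the wrong factor is that of \cite[Proposition 4.4]{Gu2}. Lemma \ref{lem-tri} is a form of the familiar triangularity of good words \cite{Le}. Words in Jacquet modules have also been counted recently by Renard \cite{Re}, in order to resolve a single ladder.

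The graph in Lemma \ref{lem-count} is a Temperley--Lieb diagram, and the idea of switching colours along its components is not new. Rhoades and Skandera \cite{RS1} use it to expand a product of two complementary minors. Brundan and Stroppel \cite{BS} attach the same kind of diagram to a word acting on $\bigwedge^mV\otimes\bigwedge^nV$. Since ladders are given by determinants \cite{LM1}, one could also approach the problem by identifying Temperley--Lieb immanants with irreducible representations. That route passes through \cite{FG,RS2} and the Kazhdan--Lusztig multiplicity formula, and leaves condition (2) still to be interpreted. What is new here is that the number of colourings, together with triangularity, already forces the decomposition.

We do not treat the graded refinements in \cite{Gu2}, or the description there of the socle of the product.

\subsection{Outline}
Sections \ref{sec-prel} and \ref{sec-back} state the results that we quote and translate them into words. Section \ref{sec-main} states the theorem and proves that its conditions are necessary. Section \ref{sec-count} contains the count, the proof of sufficiency and the corollaries.

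\section{Preliminaries}\label{sec-prel}

\subsection{Representations}
All representations are smooth, complex and of finite length. Parabolic induction $\times$ and Jacquet functors are normalized, and both are exact. We write $\pi'\le\pi$ if every irreducible representation occurs in $\pi$ at least as often as in $\pi'$.

Put $\nu=|\det|_F$ and fix an irreducible supercuspidal representation $\rho$ of $GL_d(F)$. Throughout, supercuspidal supports lie in $\{\rho\nu^i: i\in\mathbb Z\}$. This is the setting of the theorem, since a product of two ladders on different lines is irreducible.

\subsection{Multisegments}
A \emph{segment} is a symbol $[a,b]$ with integers $a\le b+1$. For $a\le b$, let $L([a,b])$ be the unique irreducible quotient of $\rho\nu^a\times\dots\times\rho\nu^b$. The segment $[a,a-1]$ is \emph{empty}, and $L([a,a-1])$ is the trivial representation of $GL_0(F)$. A \emph{multisegment} is a finite formal sum of segments, possibly zero. We keep empty segments in such sums.

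Write $[a,b]<[a',b']$ when $a<a'$ and $b<b'$. A multisegment is a \emph{ladder} if its segments form a strictly increasing chain. It is \emph{nested} if no two of its segments are related by $<$. For $\gn=\Delta_1+\dots+\Delta_k$ put
\[
M(\gn)=L(\Delta_1)\times\dots\times L(\Delta_k),
\]
where the segments are numbered so that $\Delta_j<\Delta_i$ never holds for $i<j$. We use the following parts of the Langlands--Zelevinsky classification \cite{Ze} (see \cite{LM2} for this formulation).

\begin{proposition}\label{prop-class}
The representation $M(\gn)$ has a unique irreducible subrepresentation $L(\gn)$. It does not depend on the numbering, and it has multiplicity one in $M(\gn)$. Every irreducible representation is of the form $L(\gn)$, with $\gn$ unique up to empty segments. If $\gn$ is nested, then $M(\gn)=L(\gn)$.
\end{proposition}

\section{Background}\label{sec-back}

\subsection{Characters}
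For a word $w=i_1\cdots i_N$ in the alphabet $\mathbb Z$, let $m(w,\pi)$ be the multiplicity of $\rho\nu^{i_1}\otimes\dots\otimes\rho\nu^{i_N}$ in the Jacquet module of $\pi$ of type $(d,\dots,d)$. We say that $w$ \emph{occurs} in $\pi$ if $m(w,\pi)>0$, and we put $\ch\pi=\sum_w m(w,\pi)w$.

By the Geometric Lemma \cite[2.12]{BZ}, $\ch(\pi\times\pi')$ is the shuffle product of $\ch\pi$ and $\ch\pi'$. By \cite[9.5]{Ze}, the character of $L([a,b])$ is the single word
\[
\epsilon([a,b])=b\,(b-1)\cdots a .
\]
So the words of $M(\gn)$ are the shuffles of the words of the segments of $\gn$.

\begin{lemma}\label{lem-frob}
Let $\gn=\gn_1+\dots+\gn_t$ with each $\gn_i$ nested. Assume that $\Delta'<\Delta$ never holds for $\Delta\in\gn_i$, $\Delta'\in\gn_j$ and $i<j$.
\begin{enumerate}
\item $L(\gn_1)\otimes\dots\otimes L(\gn_t)$ is a quotient of a Jacquet module of $L(\gn)$.
\item Let $u_i$ be any shuffle of the words of the segments of $\gn_i$. Then $u_1\cdots u_t$ occurs in every representation that has this tensor product as a subquotient of a Jacquet module.
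\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop-class}, $L(\gn_i)=M(\gn_i)$ and $L(\gn)$ embeds in $L(\gn_1)\times\dots\times L(\gn_t)$. Frobenius reciprocity gives (1), and transitivity of Jacquet functors gives (2).
\end{proof}

\subsection{Indicator representations}
Let $\sigma=L(\gn)$. Group the non-empty segments of $\gn$ by begin point, and call the groups $\gn_1,\dots,\gn_t$ in increasing order of that point. The \emph{indicator} of $\sigma$ is
\[
\sigma_\otimes=L(\gn_1)\otimes\dots\otimes L(\gn_t).
\]
Let $\mathbf r_\sigma$ be the Jacquet functor to the Levi subgroup on which $\sigma_\otimes$ is defined. Let $\epsilon(\sigma)=\epsilon(\gn)$ be the concatenation of the words $\epsilon([a,b])$ of the segments of $\gn$, in increasing lexicographic order of $(a,b)$. Lemma \ref{lem-frob} gives, for every $\pi$,
\begin{equation}\label{eq-chain}
\sigma\le\pi\quad\Longrightarrow\quad\sigma_\otimes\le\mathbf r_\sigma(\pi)\quad\Longrightarrow\quad\epsilon(\sigma)\text{ occurs in }\pi .
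\end{equation}
We order the irreducible representations by the integer
\[
h(\sigma)=\sum_{[a,b]\in\gn}a\,(b-a+1).
\]

\begin{lemma}\label{lem-tri}
Let $\sigma=L(\gn)$ and $\sigma'=L(\gn')$. If $\epsilon(\sigma)$ occurs in $M(\gn')$, then $\sigma=\sigma'$ or $h(\sigma)<h(\sigma')$.
\end{lemma}

\begin{proof}
Write $\epsilon(\gn)$ as a shuffle of the words of the segments of $\gn'$. Each position $p$ in this word then belongs to a segment of $\gn$ and to a segment of $\gn'$. Let $a(p)$ and $a'(p)$ be their begin points.

The word of a segment ends with its begin point, so the letter $a'(p)$ appears at $p$ or later. All letters of $\epsilon(\gn)$ from $p$ onwards are at least $a(p)$. Hence $a(p)\le a'(p)$, and summing over $p$ gives $h(\sigma)\le h(\sigma')$.

In case of equality, $a(p)=a'(p)$ for all $p$. Then, for each $a$, the segments that begin at $a$ cover every integer equally often in $\gn$ and in $\gn'$. So $\gn$ and $\gn'$ have the same non-empty segments.
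\end{proof}

\subsection{Ladders}
A \emph{configuration} is a finite multiset of integers, which we view as particles on the sites of $\mathbb Z$. Write $\langle j\rangle$ for one particle at $j$. To a multisegment we attach two configurations,
\[
\ini(\gn)=\sum_{[a,b]\in\gn}\langle b+1\rangle,\qquad \fin(\gn)=\sum_{[a,b]\in\gn}\langle a\rangle .
\]
A ladder $\gl$ is determined by $\ini(\gl)$ and $\fin(\gl)$.

We read the letter $i$ as the instruction to move one particle from $i+1$ to $i$. Thus $\epsilon([a,b])$ carries a particle from $b+1$ to $a$. A word is a \emph{$k$-walk from $I$ to $J$} if its letters, performed from left to right, take the configuration $I$ to $J$, and every site holds between $0$ and $k$ particles at all times, including the first and the last.

In a $1$-walk the particles move left and keep their order. So every $1$-walk goes from $\ini(\gl)$ to $\fin(\gl)$ for some ladder $\gl$.

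\begin{proposition}[Kret--Lapid]\label{prop-KL}
For a ladder $\gl$, the character $\ch L(\gl)$ is the sum of all $1$-walks from $\ini(\gl)$ to $\fin(\gl)$.
\end{proposition}

\begin{proof}
Let $\gl$ consist of $[a_1,b_1]<\dots<[a_k,b_k]$. By \cite[Theorem 2.1]{KL}, the semisimplified Jacquet modules of $L(\gl)$ for the two-block Levi subgroups add up to
\[
\sum_{\substack{c_1<\dots<c_k\\ a_i\le c_i\le b_i+1}} L\Big(\sum_i[c_i,b_i]\Big)\otimes L\Big(\sum_i[a_i,c_i-1]\Big).
\]
Empty segments do not affect this formula: if $a_i=b_i+1$, then $c_i$ is forced and the inequalities between $c_i$ and the other $c_j$ are automatic.

Consider the terms whose first factor is a single $\rho\nu^{b_j}$. They correspond to moving a particle that has not yet reached $a_j$ from $b_j+1$ to a vacant site $b_j$. The second factor is the ladder that describes the remaining moves. The claim follows by induction.
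\end{proof}

\section{Main Problem}\label{sec-main}

\subsection{Statement}
Let $\pi_1=L(\gm_1)$ and $\pi_2=L(\gm_2)$, where $\gm_1,\gm_2$ are ladders and not all of their segments are empty. Define $\lambda$, $\mu$ and $\gm^x$ as in the introduction. We call $x$ \emph{maximal} if it is the longest permutation that defines the multisegment $\gm^x$.\footnote{It does not matter whether empty segments count in this comparison. They are determined by $\lambda$ and the non-empty segments.} Put
\begin{align*}
\cB(\pi_1,\pi_2)&=\{\sigma\text{ irreducible}:\ \sigma\le\pi_1\times\pi_2\},\\
\cC(\pi_1,\pi_2)&=\{\sigma\text{ irreducible}:\ \sigma_\otimes\le\mathbf r_\sigma(\pi_1\times\pi_2)\},\\
\cD&=\{L(\gm^x):\ x\text{ is maximal and $321$-avoiding}\}.
\end{align*}
The finite set $\cD$ depends only on $\lambda$ and $\mu$.

\begin{theorem}\label{thm-main}
$\cB(\pi_1,\pi_2)=\cC(\pi_1,\pi_2)\cap\cD$.
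\end{theorem}

We prove this for all pairs with the same $\lambda$ and $\mu$ at once. Put $I=\ini(\gm_1+\gm_2)$ and $J=\fin(\gm_1+\gm_2)$. A \emph{splitting} is an ordered pair $c=(\gl_1,\gl_2)$ of ladders, possibly zero, with
\[
\ini(\gl_1+\gl_2)=I,\qquad \fin(\gl_1+\gl_2)=J .
\]
Write $\Pi_c=L(\gl_1)\times L(\gl_2)$. By Proposition \ref{prop-KL}, each word of $\Pi_c$ is a shuffle of two $1$-walks, and hence is a $2$-walk from $I$ to $J$.

\begin{theorem}\label{thm-word}
Let $c$ be a splitting and let $\sigma$ be irreducible. Then $\sigma\le\Pi_c$ if and only if $\sigma\in\cD$ and $\epsilon(\sigma)$ occurs in $\Pi_c$.
\end{theorem}

In view of \eqref{eq-chain}, the case $c=(\gm_1,\gm_2)$ gives Theorem \ref{thm-main}.

\subsection{Necessity}
We first restate the pattern condition in terms of segments.

\begin{lemma}\label{lem-321}
Let $x$ be maximal. If $x$ avoids $321$, then $\gm^x=\gl_1+\gl_2$ for a splitting $(\gl_1,\gl_2)$. Otherwise $\gm^x$ contains three segments $\Delta_j=[a_j,b_j]$ with $a_1\le a_2\le a_3$ and $b_1\ge b_2\ge b_3$.
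\end{lemma}

\begin{proof}
Let $i<j$ and $x(i)<x(j)$. If $\lambda_i=\lambda_j$ or $\mu_{x(i)}=\mu_{x(j)}$, then $x\cdot(i\,j)$ is longer than $x$ and defines the same multisegment. Hence $[\lambda_i,\mu_{x(i)}]<[\lambda_j,\mu_{x(j)}]$, so increasing subsequences of $x$ give ladders. A $321$-avoiding permutation is the union of two increasing subsequences, namely its left-to-right maxima and the remaining entries. This proves the first claim. For the second, take the segments at the positions of a $321$ pattern.
\end{proof}

\begin{proposition}\label{prop-nec}
For every splitting $c$, the irreducible subquotients of $\Pi_c$ lie in $\cD$.
\end{proposition}

\begin{proof}
Let $\sigma=L(\gn)\le\Pi_c$, where $\gn$ has no empty segments. Every word of $\sigma$ is a $2$-walk from $I$ to $J$.

Apply this first to $\epsilon(\gn)$. Its subword $\epsilon([a,b])$ removes a particle from the site $b+1$, and the subwords of the earlier segments deposit their particles at sites $\le a\le b$. So $\ini(\gn)$ is a sub-multiset of $I$. Add to $\gn$ an empty segment $[e,e-1]$ for each particle $\langle e\rangle$ of $I-\ini(\gn)$. Now $\ini(\gn)=I$, and $\fin(\gn)=J$ because the walk ends at $J$. Hence $\gn=\gm^x$ for some maximal $x$.

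Suppose that $x$ contains $321$, and take $\Delta_1,\Delta_2,\Delta_3$ from Lemma \ref{lem-321}. Write
\[
\gn=\gn^-+(\Delta_1+\Delta_2+\Delta_3)+\gn^+,
\]
where $\gn^-$ consists of all $\Delta\in\gn$ with $\Delta<\Delta_j$ for some $j$. It contains none of the $\Delta_j$, since their sum is nested. Any segment of $\gn$ that is smaller than a $\Delta_j$, or than a segment of $\gn^-$, lies in $\gn^-$. So Lemma \ref{lem-frob} applies to this decomposition, once $\gn^-$ and $\gn^+$ are cut into single segments in lexicographic order.

We have $a_j\le a_3\le b_j+1$, so $\epsilon(\Delta_j)$ begins with $\epsilon([a_3,b_j])$ for each $j$. Therefore $\sigma$ has a word that begins with
\[
\epsilon(\gn^-)\,\epsilon([a_3,b_1])\,\epsilon([a_3,b_2])\,\epsilon([a_3,b_3]).
\]
This prefix takes $I$ to $\fin(\gn^-)+3\langle a_3\rangle+\ini(\gn^+)$, which cannot happen in a $2$-walk.
\end{proof}

Together with \eqref{eq-chain}, this proves the ``only if'' part of Theorem \ref{thm-word}.

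\section{Counting splittings}\label{sec-count}

\subsection{Colourings}
For a word $w$, let $X(w)$ be the set of splittings $c$ such that $w$ occurs in $\Pi_c$. Let $2s$ be the number of singly occupied sites of $I$ plus the number of singly occupied sites of $J$.

\begin{lemma}\label{lem-count}
If $X(w)$ is non-empty, then $|X(w)|=2^s$, and $m(w,\Pi_c)$ is the same for all $c\in X(w)$.
\end{lemma}

\begin{proof}
The word $w=i_1\cdots i_N$ is a $2$-walk, and $N\ge1$. Let $I=K_0,K_1,\dots,K_N=J$ be its successive configurations. They depend only on $w$.

A \emph{colouring} of $w$ is a way to make the particles of every $K_t$ red or blue, so that particles at the same site have different colours and each step moves one particle without changing any colour. The red particles and the blue particles then perform $1$-walks. So the colours in $K_0$ and $K_N$ define a splitting, which we call the \emph{boundary} of the colouring. By Proposition \ref{prop-KL} and the shuffle formula, $m(w,\Pi_c)$ is the number of colourings with boundary $c$.

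A doubly occupied site always carries both colours. So a colouring is determined by its values on
\[
V=\{(t,j): K_t\text{ has exactly one particle at }j\},
\]
and its boundary amounts to its values on the $2s$ elements of $V$ with $t\in\{0,N\}$.

We make $V$ into a graph, allowing double edges. Consider step $t$, and put $i=i_t$. For each singly occupied site $j\ne i,i+1$, join $(t-1,j)$ to $(t,j)$. These two vertices must have equal colours. The numbers of particles at the sites $(i,i+1)$ change in one of four ways:
\[
\begin{array}{c|cccc}
\text{before} & (0,\mathbf 1) & (\mathbf 1,2) & (\mathbf 1,\mathbf 1) & (0,2)\\
\text{after} & (\mathbf 1,0) & (2,\mathbf 1) & (2,0) & (\mathbf 1,\mathbf 1)\\ \hline
\text{colours} & \text{equal} & \text{equal} & \text{different} & \text{different}
\end{array}
\]
Each column shows exactly two vertices, printed in bold, and we join them by an edge. The last row is the necessary and sufficient condition for the move to respect colours. Thus the colourings of $w$ are exactly the assignments of colours to $V$ that satisfy one condition, ``equal'' or ``different'', on each edge.

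A vertex $(t,j)$ receives one edge from step $t$ if $t>0$, and one from step $t+1$ if $t<N$. So the $2s$ vertices with $t\in\{0,N\}$ have degree one, and all others have degree two. The graph is therefore a disjoint union of $s$ paths and some number $\ell$ of cycles.

By assumption a colouring exists. All colourings are obtained from it by exchanging red and blue on an arbitrary set of components. An exchange on a path changes the boundary at the two ends of that path, and an exchange on a cycle does not change it. So exactly $2^s$ boundaries arise, each from $2^\ell$ colourings.
\end{proof}

Write $X(\sigma)=X(\epsilon(\sigma))$. For each $\sigma\in\cD$, use Lemma \ref{lem-321} to choose a splitting $c_\sigma=(\gl_1,\gl_2)$ with $\sigma=L(\gl_1+\gl_2)$. The word $\epsilon(\sigma)$ is a shuffle of $\epsilon(\gl_1)$ and $\epsilon(\gl_2)$. Hence
\begin{equation}\label{eq-own}
c_\sigma\in X(\sigma),\qquad \Pi_{c_\sigma}\le M(\gl_1+\gl_2).
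\end{equation}

\begin{lemma}\label{lem-sep}
If $\sigma,\tau\in\cD$ and $X(\tau)\subseteq X(\sigma)$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Both sets are non-empty by \eqref{eq-own}, so they are equal by Lemma \ref{lem-count}. Suppose that $\sigma\ne\tau$. Since $c_\sigma\in X(\tau)$, Lemma \ref{lem-tri} and \eqref{eq-own} give $h(\tau)<h(\sigma)$. Since $c_\tau\in X(\sigma)$, they also give $h(\sigma)<h(\tau)$, a contradiction.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorems \ref{thm-word} and \ref{thm-main}]
It remains to show that every $\sigma\in\cD$ satisfies $\sigma\le\Pi_c$ for all $c\in X(\sigma)$. We use descending induction on $h(\sigma)$ in the finite set $\cD$.

Let $c\in X(\sigma)$. The word $\epsilon(\sigma)$ occurs in some irreducible $\tau\le\Pi_c$, and $\tau\in\cD$ by Proposition \ref{prop-nec}. Suppose that $\tau\ne\sigma$. Then $h(\sigma)<h(\tau)$ by Lemma \ref{lem-tri}, so the induction hypothesis applies to $\tau$. For every $c'\in X(\tau)$, the product $\Pi_{c'}$ therefore contains $\tau$, and with it the word $\epsilon(\sigma)$. Thus $X(\tau)\subseteq X(\sigma)$, which contradicts Lemma \ref{lem-sep}. Hence $\sigma=\tau\le\Pi_c$.
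\end{proof}

\subsection{Consequences}
The first corollary is \cite[Theorem 1.2]{Gu1}. With it, Theorem \ref{thm-main} gives the whole class of $\pi_1\times\pi_2$ in the Grothendieck group.

\begin{corollary}
The product $\pi_1\times\pi_2$ is multiplicity-free.
\end{corollary}

\begin{proof}
Let $\sigma=L(\gn)\le\Pi_c$, and put $w=\epsilon(\sigma)$. By \eqref{eq-chain} and Lemma \ref{lem-tri}, every factor $\tau\neq\sigma$ of $M(\gn)$ has $h(\tau)<h(\sigma)$, and so does not contain $w$. Lemma \ref{lem-count} and \eqref{eq-own} now give
\[
m(w,\Pi_c)=m(w,\Pi_{c_\sigma})\le m(w,M(\gn))=m(w,\sigma).
\]
Since $m(w,\sigma)>0$, the factor $\sigma$ occurs only once in $\Pi_c$.
\end{proof}

The next statement contains \cite[Theorem 4.3]{Gu2}, which says, for regular $\lambda$ and $\mu$ with $\lambda_n\le\mu_1$, that the indicator of one element of $\cD$ does not appear in another.

\begin{corollary}
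No word occurs in two different elements of $\cD$.
\end{corollary}

\begin{proof}
If $w$ occurs in $\sigma\in\cD$, then $X(\sigma)\subseteq X(w)$ by Theorem \ref{thm-word}. These sets are equal by Lemma \ref{lem-count}. So $w$ determines $\sigma$, by Lemma \ref{lem-sep}.
\end{proof}

\begin{corollary}[Lapid's conjecture, {\cite[Corollary 4.2]{Gu2}}]
Suppose that
\[
\gm_1=\sum_{i\text{ odd}}[\lambda_i,\mu_i],\qquad \gm_2=\sum_{i\text{ even}}[\lambda_i,\mu_i].
\]
Then $\cB(\pi_1,\pi_2)=\cD$. If moreover $\lambda$ and $\mu$ are strictly increasing and $\lambda_n\le\mu_1+1$, then the length of $\pi_1\times\pi_2$ is the Catalan number $\frac1{n+1}\binom{2n}{n}$.
\end{corollary}

\begin{proof}
Let $\sigma\in\cD$. By \eqref{eq-own}, $\epsilon(\sigma)$ is a $2$-walk from $I$ to $J$. Number the particles from left to right, and let each letter $i$ move the particle with the lowest number at the site $i+1$. The particles then stay in order, so two particles at one site have consecutive numbers. Making the odd ones red and the even ones blue gives a colouring with boundary $(\gm_1,\gm_2)$. Hence $\sigma\le\pi_1\times\pi_2$ by Theorem \ref{thm-word}.

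Under the additional hypothesis, $\gm^x$ is defined for all $x\in S_n$, and different permutations give different representations. So $\cD$ is in bijection with the $321$-avoiding permutations, which are counted by the Catalan number.
\end{proof}

\begin{thebibliography}{LM16}

\bibitem[BZ77]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[BS11]{BS} J. Brundan and C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$}, Represent. Theory \textbf{15} (2011), 170--243.

\bibitem[FG97]{FG} C.~K. Fan and R.~M. Green, \emph{Monomials and Temperley--Lieb algebras}, J. Algebra \textbf{190} (1997), 498--517.

\bibitem[Gu16]{Gu1} M. Gurevich, \emph{Decomposition rules for the ring of representations of non-Archimedean $GL_n$}, arXiv:1609.04542.

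\bibitem[Gu17]{Gu2} M. Gurevich, \emph{Quantum invariants for decomposition problems in type $A$ rings of representations}, arXiv:1711.01721.

\bibitem[KL12]{KL} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 937--940.

\bibitem[LM14]{LM1} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. \textbf{136} (2014), 111--142.

\bibitem[LM16]{LM2} E. Lapid and A. M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. (N.S.) \textbf{22} (2016), 2347--2400.

\bibitem[Le04]{Le} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. \textbf{246} (2004), 691--732.

\bibitem[Re26]{Re} D. Renard, \emph{Resolution of ladder representations}, arXiv:2611.21150.

\bibitem[RS05]{RS1} B. Rhoades and M. Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. \textbf{9} (2005), 451--494.

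\bibitem[RS06]{RS2} B. Rhoades and M. Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem[Ze80]{Ze} A.~V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups. II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
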